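\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\N{{\mathcal N}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\Z{{\mathcal Z}}
\def\T{{\mathcal T}}
\def\e{\varepsilon}
\def\dd{\,{\rm d}}
\def\fh{f_{\rm hom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Energies with values in periodic manifolds:\\ the sharp threshold for homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $p$-Dirichlet energy of maps from an $n$-dimensional domain into $\e\N$, where $\N$ is a periodic manifold or polyhedron and $\e\to0^+$. We prove that a $\Gamma$-limit exists for every $(k-1)$-connected $\N$ if and only if $\min\{n,p\}<k+1$. Below this threshold the limit is a quasiconvex integral. At the threshold and above it, periodic homogenization fails: we construct a smooth periodic hypersurface for which even the domain of the limit depends on $\log_3\e$ modulo $1$, and no subsequential limit is an integral functional. For the classical Dirichlet integral on a disc this happens for a hypersurface of $\RR^5$. For $p<2$ we characterize, up to closure, the quasiconvex functions that periodic targets generate. For $p\ge2$ we compute the limit, on convex domains, for all targets whose quotient has a hyperbolic fundamental group, and in particular for all periodic networks.
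\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper asks when a rapidly oscillating periodic constraint on the values of a Sobolev map can be replaced by an effective energy. Let $1\le m\le d$, and identify $\RR^m$ with $\RR^m\times\{0\}\subset\RR^d$. A {\em periodic target} is a closed connected set $\N\subset\RR^d$ such that $\N+\ZZ^m=\N$, the quotient $\N/\ZZ^m$ is compact, and $\N$ is either a smooth submanifold without boundary or a locally finite polyhedron. Given a bounded Lipschitz domain $\Omega\subset\RR^n$ and $1<p<\infty$, we set
\begin{equation}\label{Fe}
F_\e(u)=\begin{cases}\displaystyle\int_\Omega|\nabla u|^p\dd x&\hbox{if }u\in W^{1,p}(\Omega,\e\N)\\ +\infty&\hbox{otherwise,}\end{cases}
\end{equation}
where $|\cdot|$ is the Frobenius norm. All $\Gamma$-limits are taken in $L^p(\Omega,\RR^d)$. They are infinite outside $W^{1,p}(\Omega,\RR^m)$, since $\e\N$ collapses onto $\RR^m$.

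Braides, Kristensen and Scalabrino \cite{BKS} studied \eqref{Fe} for $n=m=d=2$ and the square network, as a prototype of energies with values in oscillating manifolds. For $p<2$ they found a finite limit density that is quasiconvex and not polyconvex, a phenomenon they named geometric quasiconvexity. For $p>2$ they found a limit that carries the constraint $\det\nabla u=0$. In both regimes there is a local effective energy. Together with the known results for curves and for unconstrained integrands, this suggests that every periodic target has one, and that the geometry of $\N$ only determines its form.

We show that this is false, and we find the exact range in which the connectivity of the target guarantees an effective energy. Recall that $\N$ is {\em $(k-1)$-connected} if $\pi_j(\N)=0$ for $j\le k-1$. For $k=1$ this holds for every periodic target.

\smallskip
\noindent{\bf Theorem A} (the threshold for homogenization).
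{\em Let $k\ge1$ be an integer.

\smallskip
{\rm(i) (subcritical regime)} Let $\min\{n,p\}<k+1$. For every $(k-1)$-connected periodic target, $F_\e$ $\Gamma$-converges to
$$
\int_\Omega\fh(\nabla u)\dd x,\qquad u\in W^{1,p}(\Omega,\RR^m).
$$
The density is quasiconvex, $p$-homogeneous and independent of $\Omega$, and $|A|^p\le\fh(A)\le C|A|^p$. With $Q_T=(0,T)^n$ and $\Lambda$ any large enough constant,
\begin{equation}\label{cell}
\fh(A)=\lim_{T\to\infty}\frac1{T^n}\inf\Bigl\{\int_{Q_T}|\nabla u|^p\dd x:\ u\in W^{1,p}(Q_T,\N),\ |u-Ax|\le\Lambda\hbox{ on }\partial Q_T\Bigr\}.
\end{equation}

{\rm(ii) (supercritical regime)} There is a $(k-1)$-connected periodic target $\N_k$, a smooth hypersurface of $\RR^{2k+3}$ with $m=k+3$, with the following property. If $\min\{n,p\}\ge k+1$, then on every $\Omega$ there is a piecewise-affine map $u$ such that, for every sequence $\e_j\to0^+$,
\begin{equation}\label{crit}
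\Gamma\hbox{-}\limsup_{j\to\infty}F_{\e_j}(u)<+\infty\quad\Longleftrightarrow\quad\dist(\log_3\e_j,\ZZ)\to0 .
\end{equation}
In particular, $F_\e$ does not $\Gamma$-converge. It has uncountably many subsequential $\Gamma$-limits, and none of them has the form $\int_\Omega f(x,v,\nabla v)\dd x$ with $f$ a Borel function with values in $[0,+\infty]$.}

\smallskip
Part (ii) is the main point. For $k=1$ and $n=p=2$ it concerns the ordinary Dirichlet integral of planar maps into a smooth periodic hypersurface of $\RR^5$. It follows from \eqref{crit} that, for large $\lambda$, the minimum values of $F_\e(v)+\lambda\|v-u\|_p^p$ have no limit as $\e\to0$. Thus, for $n\ge2$, the condition $p<2$ of \cite{BKS} is exactly the condition under which all periodic targets can be homogenized.

The target is built from cells that behave like the tiles of a linear cellular automaton modulo $3$. The image of $u$ is a rectangle with flaps on three sides. The flaps prescribe the labels on those sides, and the rectangle can be tiled accordingly when its height, in units of $\e$, is a power of $3$. The difficulty is the converse. A map of bounded energy need not resemble a tiling: it may fold, use many sheets at once and, at the critical exponent, develop bubbles. We extract from it a congruence between two polynomials over $\ZZ/3\ZZ$ that is insensitive to all these effects.

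\smallskip\noindent{\em Geometric quasiconvexity.} Our second result identifies the densities that the geometry of a target can produce.

\smallskip
\noindent{\bf Theorem B} (characterization of the homogenized densities).
{\em Fix $m$, $n$ and $1<p<2$. A function $f\colon\RR^{m\times n}\to\RR$ is a locally uniform limit of densities $\fh$ of periodic targets if and only if it is quasiconvex, positively $p$-homogeneous, not smaller than $|A|^p$, and
\begin{equation}\label{super}
f(A)^{2/p}\ge\sum_{i=1}^rf(A_i)^{2/p}\qquad\hbox{whenever}\quad AA^T=\sum_{i=1}^rA_iA_i^T .
\end{equation}
The same holds for $p=2$ if only simply connected targets are allowed.}

\smallskip
Here the ambient dimension $d$ is free. Condition \eqref{super} is a genuine restriction: if $m,n\ge2$, it excludes every multiple of the $p$-th power of the spectral norm. It also explains the lower bound $(|A_1|+|A_2|)^p$, in terms of the rows of $A$, that appears in \cite{BKS}. That is the bound which \eqref{super} gives for the square network when the summands have rank one.

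Finally, we exhibit a large class of targets that can be homogenized for $p\ge2$ as well. Let $d_\N$ be the length distance of $\N$. The {\em stable norm} is the norm on $\RR^m$ with $\|z\|=\lim_{j}d_\N(q,q+jz)/j$ for $z\in\ZZ^m$ and $q\in\N$. For a matrix we write $\|A\|=\max_{|e|=1}\|Ae\|$.

\smallskip
\noindent{\bf Theorem C} (hyperbolic targets).
{\em Let $p\ge2$, let $\Omega\subset\RR^n$ be convex, and suppose that $\pi_1(\N/\ZZ^m)$ is Gromov hyperbolic, or that $m=1$. Then $F_\e$ $\Gamma$-converges to
$$
F_0(u)=\begin{cases}\displaystyle\int_\Omega\|\nabla u\|^p\dd x&\hbox{if $u\in W^{1,p}(\Omega,\RR^m)$ and $\rank\nabla u\le1$ a.e.}\\+\infty&\hbox{otherwise.}\end{cases}
$$}

This covers every periodic network, and every periodic surface whose quotient has negative Euler characteristic. It holds in all dimensions and includes the exponent $p=2$, which was left open in \cite{BKS}.

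\smallskip\noindent{\bf Relation to the literature}

\noindent{\em Oscillating targets.} For curves, periodic Riemannian metrics and oscillating manifolds have Finsler limits \cite{AB,BCC,Bur}. Unconstrained integrands $f(u/\e,\nabla u)$ with standard growth are treated in \cite[Chapter 15]{BDF}, and oscillations in $x$ with a fixed target in \cite{BM}. Theorem A(i) extends the subcritical homogenization theorem of \cite{BKS}. For $p<k+1$ it rests on the classical projection method of \cite{FF,HL,HKL}. The range $n<k+1\le p$ needs a different projection.

\smallskip\noindent{\em Closure theorems.} For $n=1$, Theorem B corresponds to the approximation of symmetric Finsler metrics in \cite{BBF,BCC}. The analogous problem for domains of higher dimension was considered by Knoke \cite{Kno}. Our separation argument is the one behind Pietsch's domination theorem for $2$-summing operators.

\smallskip\noindent{\em Dependence on the scale.} The tiles in Theorem A(ii) are a version modulo $3$ of Ledrappier's shift \cite{Led}. There are groups whose asymptotic cones depend on the sequence of scales \cite{TV,OS}, which is a related phenomenon. We do not use those examples, and for $k\ge2$ the fundamental group of $\N_k/\ZZ^m$ is just $\ZZ^m$. Periodic complexes thickened to manifolds are also used by Detaille and Van Schaftingen \cite{DVS}, to obstruct the weak approximation of Sobolev maps.

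\smallskip\noindent{\em Maps of rank one.} Factorization through trees is known for Lipschitz maps \cite{WY,GH}, and for planar maps with $p>2$ \cite{BKS}. The retraction onto finite subtrees in our recovery sequences follows \cite{BKS}. To factor maps that may be discontinuous, we use the signature theorem of Hambly and Lyons \cite{HaLy}.

\smallskip
{\bf Plan of the paper.} Section \ref{sec:sub} proves Theorem A(i), and characterizes the Young measures generated by maps into cubical skeleta. Section \ref{sec:qc} proves Theorem B. Section \ref{sec:fail}, which can be read independently, proves Theorem A(ii). Section \ref{sec:hyp} proves Theorem C, and Section \ref{sec:rem} collects some consequences and open cases.

\section{The subcritical case}\label{sec:sub}

In this section $\N$ is $(k-1)$-connected and $\min\{n,p\}<k+1$. We write $\N^t=\{y:\dist(y,\N)\le t\}$. A map is {\em equivariant} if it commutes with the translations in $\ZZ^m$. We fix $\delta\in(0,\frac14)$ and an equivariant Lipschitz retraction $\Pi\colon\N^{4\delta}\to\N$; these exist for every periodic target. We also fix an integer $R$ with $\N\subset S:=\RR^m\times[-R,R]^{d-m}$, and set $S'=\RR^m\times[-R-1,R+1]^{d-m}$.

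\subsection{Projections}

We start from an equivariant form of the singular retraction of \cite{HL}.

\begin{lemma}[singular retraction]\label{lem:retr}
There are a periodic polyhedron $\Sigma\subset S'$ of dimension at most $d-k-1$ and an equivariant map $P\colon(S'\setminus\Sigma)\cup\N^{3\delta}\to\N$, locally Lipschitz outside $\Sigma$, such that
$$
P=\Pi\ \hbox{ on }\N^{3\delta},\qquad|P(y)-y|\le C,\qquad|\nabla P(y)|\le C\bigl(1+\dist(y,\Sigma)^{-1}\bigr).
$$
\end{lemma}

\begin{proof}
Divide $S'$ periodically into equal cubes of diameter less than $\delta$, and set $P=\Pi$ on the cubes that meet $\N^{3\delta}$. Extend $P$ equivariantly to the other faces, in order of increasing dimension $j$. There are finitely many orbits of faces. If $j\le k$, a continuous extension exists because $\N$ is $(k-1)$-connected, and smoothing followed by $\Pi$ makes it Lipschitz. If $j>k$, take the extension that is constant along the rays from the centre of the face.

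The singularities lie in the dual skeleton $\Sigma$ of dimension $d-k-1$. This set meets a face of dimension $k+1$ in its centre, and a face of higher dimension in the cone over its trace on the boundary of that face. The gradient bound therefore follows by induction on $j$.
\end{proof}

\begin{lemma}[projection on $\e\N$]\label{lem:proj}
There is $\Lambda=\Lambda(\N,p,\Omega)\ge1$ with the following property. Let $\e\le1$, $u\in W^{1,p}(\Omega,\e S)$ and $B=\{u\notin\e\N\}$. Then there is $v\in W^{1,p}(\Omega,\e\N)$ such that
$$
v=u\ \hbox{ outside }B,\qquad|v-u|\le\Lambda\e,\qquad\int_B|\nabla v|^p\dd x\le\Lambda\int_B(1+|\nabla u|^p)\dd x .
$$
\end{lemma}

\begin{proof}
Replacing $u$ by $u/\e$, we may take $\e=1$. Let $\chi\colon\RR^d\to[0,1]$ be Lipschitz, equal to $0$ on $\N^\delta$ and to $1$ outside $\N^{2\delta}$.

{\em The case $p<k+1$.} For $|a|<\delta$ let $v_a=P(u+\chi(u)a)$. Where $u\in\N^{2\delta}$, the argument of $P$ lies in the interior of $\N^{3\delta}$; elsewhere it equals $u+a$. If $u$ is absolutely continuous on a segment $L$, then $\Sigma-u(L)$ is countably $(d-k)$-rectifiable, hence negligible in $\RR^d$. By Fubini's theorem, for almost every $a$ the map $v_a$ is locally absolutely continuous on almost all lines parallel to the axes, and
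$$
|\nabla v_a|\le C\bigl(1+\dist(u+a,\Sigma)^{-1}\bigr)|\nabla u| .
$$
The codimension of $\Sigma$ is larger than $p$, so $\int_{|a|<\delta}\dist(y+a,\Sigma)^{-p}\dd a\le C$ for all $y$. Integrating over $B$ and averaging in $a$, we find an admissible $v=v_a$.

{\em The case $n\le k$ and $p\ge k+1$.} Now $u$ is continuous on $\overline\Omega$. Fix $\eta$ with $1/\eta\in\mathbb N$ and $3\sqrt d\,\eta<\delta$. Let $\Gamma$ be the union of all simplices of dimension at most $n$ and diameter at most $4\sqrt d\,\eta$ with vertices in $\eta\ZZ^d$. Since $\dim\Gamma+\dim\Sigma<d$, we can fix $a$ with $|a|<\eta$ such that $\Gamma+a$ misses $\Sigma$. By periodicity these two sets are at a positive distance.

For $x\in\RR^n$ let
$$
r(x)=\sup\bigl\{t\in(0,1]:\diam u(\overline\Omega\cap B_t(x))\le\eta\bigr\}.
$$
This function is $1$-Lipschitz and has a positive infimum. The Whitney construction gives a triangulation of $\RR^n$ by simplices $T$ of uniformly bounded eccentricity, with $c_nr(x)\le\diam T\le r(x)/4$ for $x\in T$. For each vertex $z$ of a simplex that meets $\Omega$, choose a point $z'\in\Omega$ in such a simplex, and let $\bar u(z)\in\eta\ZZ^d$ be closest to $u(z')$. Extend $\bar u$ affinely to the simplices. If $x\in\Omega$ lies in a simplex with vertex $z$, then $|z'-x|<r(x)$. Hence, on $\Omega$,
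$$
|\bar u-u|\le2\sqrt d\,\eta,\qquad\bar u\in\Gamma,\qquad|\nabla\bar u|\le C/r .
$$
Set $v=P\bigl(u+\chi(u)(\bar u+a-u)\bigr)$. The argument of $P$ lies in the interior of $\N^{3\delta}$ or in $\Gamma+a$, so that $|\nabla v|\le C(|\nabla u|+\chi(u)/r)$.

It remains to bound $1/r$ at a point $x$ with $u(x)\notin\N^\delta$ and $r(x)<1$. The function $\min\{|u-u(x)|,\eta\}$ oscillates by at least $\eta/2$ on $\overline\Omega\cap B_{2r(x)}(x)$. Its gradient is bounded by $g:=|\nabla u|\mathbf 1_B$, because $\eta<\delta$. Morrey's inequality with an exponent $q\in(n,p)$ gives
$$
\eta\le Cr(x)^{1-n/q}\|g\|_{L^q(B_{Cr(x)}(x))}\le Cr(x)\bigl(\mathcal M(g^q)(x)\bigr)^{1/q},
$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^{p/q}$, we obtain $\int_B(\chi(u)/r)^p\dd x\le|B|+C\int g^p\dd x$.
\end{proof}

\subsection{Proof of the homogenization theorem}

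\begin{proof}[Proof of Theorem {\rm A(i)}]
Let $\Lambda$ be admissible in Lemma \ref{lem:proj} both for $\Omega$ and for $Q_1$. We replace the constraint by a finite penalty. Define
$$
g(y,\xi)=\begin{cases}|\xi|^p&\hbox{if }y\in\N\\ \Lambda(1+|\xi|^p)&\hbox{if }y\notin\N,\end{cases}\qquad G_\e(u,U)=\int_Ug\Bigl(\frac u\e,\nabla u\Bigr)\dd x
$$
for $u\in W^{1,p}(U,\e S)$, and $G_\e=+\infty$ otherwise. Then $G_\e(\cdot,\Omega)\le F_\e$, while $F_\e(v)\le G_\e(u,\Omega)$ for $u$ and $v$ as in Lemma \ref{lem:proj}. Hence the two families have the same $\Gamma$-limits along every sequence, on $\Omega$ and on $Q_1$.

The integrand $g$ has standard growth and $\e S$ is convex. The usual cut-off argument therefore gives the fundamental estimate for $G_\e$, uniformly in $\e$, and the localization method \cite[Chapters 9--11]{BDF} applies. Every sequence has a subsequence $\e_j$ along which $G_{\e_j}(\cdot,U)$ $\Gamma$-converges for all bounded Lipschitz $U$. On $W^{1,p}(U,\RR^m)$ the limit is local, is a measure in $U$, and lies between $\int_U|\nabla u|^p$ and $\Lambda\int_U(1+|\nabla u|^p)$. It is invariant under translations in $x$. It is also invariant under the addition of constants in $\RR^m$, because $G_\e$ is invariant under the addition of elements of $\e\ZZ^m$.

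By the integral representation theorem the limit is $\int_Uf(\nabla u)\dd x$, with $f$ quasiconvex and hence continuous. The convergence of Dirichlet problems gives
$$
f(A)=\lim_j\mu_{1/\e_j}(A),\qquad\mu_T(A):=T^{-n}\inf\{G_1(u,Q_T):u=Ax\hbox{ on }\partial Q_T\}.
$$

Suppose that $qA$ has integer entries for some positive integer $q$. Extend a competitor for $\mu_T(A)$ by $Ax$ to $Q_{T'}$, where $T'\in q\mathbb N\cap[T,T+q)$. Then extend $u-Ax$ periodically. Since $T'A\ZZ^n\subset\ZZ^m$, all periods carry the same energy. Using this map in the periods contained in $Q_L$, and $Ax$ elsewhere, we get $\limsup_{L\to\infty}\mu_L(A)\le\mu_T(A)+C_A/T$. Thus $\lim_T\mu_T(A)$ exists for rational $A$. By continuity, $f=:\fh$ does not depend on the subsequence, and the whole family converges.

The density does not depend on $\Lambda$ or $\Omega$, since it also describes the limit of the energies \eqref{Fe} on $Q_1$. A change of variables in \eqref{Fe} then gives
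\begin{equation}\label{inv}
\fh(tAO)=t^p\fh(A)\qquad\hbox{for }t>0\hbox{ and }O\in O(n).
\end{equation}
Finally, by Lemma \ref{lem:proj} on $Q_1$ with $\e=1/T$, the normalized infimum in \eqref{cell} is at most $\mu_T(A)$. Conversely, rescale almost minimizers in \eqref{cell} to $Q_1$. A subsequence converges to a map with boundary value $Ax$. The liminf inequality and quasiconvexity show that the lower limit of their energies is at least $\fh(A)$.
\end{proof}

\subsection{The Young measure setting}

For $k<m=d$, let $\Z_k$ be the set of points of $\RR^m$ with at least $m-k$ integer coordinates. It is a $(k-1)$-connected periodic target. Let $K$ be the set of $m\times n$ matrices with at most $k$ non-zero rows. For the square network, \cite{BKS} asks which measures on $K$ are generated by constrained maps. In the subcritical range there is no condition beyond those of Kinderlehrer and Pedregal \cite{KP}.

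\begin{proposition}
A Young measure is generated by the gradients of a $W^{1,p}$-bounded sequence $u_j\in W^{1,p}(\Omega,\e_j\Z_k)$, for some $\e_j\to0$, if and only if it is a $W^{1,p}$-gradient Young measure supported in $K$.
\end{proposition}

\begin{proof}
A Sobolev function has zero gradient almost everywhere on each level set, so $\nabla u_j\in K$ almost everywhere. This gives necessity.

Conversely, by the decomposition lemma \cite{FMP} and by density, the measure is generated by a bounded sequence of piecewise-affine maps $w_j$ with $|\nabla w_j|^p$ equi-integrable. Then $\dist(\nabla w_j,K)\to0$ in $L^p$. Choose $\theta_j\to0$ in $(0,1)$ so slowly that $\theta_j^{-1}\dist(\nabla w_j,K)\to0$ in $L^p$. Let $\sigma_j\colon\RR\to\RR$ be continuous, zero on $[0,1-\theta_j]$, affine on $[1-\theta_j,1]$, and such that $\sigma_j(t+1)=\sigma_j(t)+1$. Let $\zeta_j$ be a cut-off function with compact support in the open affine pieces of $w_j$, equal to $1$ outside a set of measure $\theta_j$.

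On each piece, select the $m-k$ components $w$ of $w_j$ with the smallest gradients, and replace each by
$$
(1-\zeta_j)w+\zeta_j\e_j\sigma_j(w/\e_j+b_j).
$$
Call the resulting map $w_j'$. If $\e_j\to0$ fast enough, then $w_j'-w_j\to0$ in $W^{1,p}$. By averaging we can choose $b_j\in[0,1]$ so that $|\{w_j'\notin\e_j\Z_k\}|\le C\theta_j$. The maps obtained from $w_j'$ by Lemma \ref{lem:proj} are bounded in $W^{1,p}$ and generate the same measure.
\end{proof}

\section{Quasiconvexity properties of the homogenized densities}\label{sec:qc}

In this section we prove Theorem B. The first step realizes a family of quasiconvex envelopes exactly.

\begin{proposition}\label{prop:real}
Let $1<p\le2$, let $G_1,\dots,G_r\ge I$ be symmetric $m\times m$ matrices with rational entries, and let $g(A)=\min_i(\tr A^TG_iA)^{p/2}$. There is a smooth simply connected periodic target whose density $\fh$ is the quasiconvex envelope $g^{qc}$.
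\end{proposition}

\begin{proof}
Repeating a matrix, we may assume that $r\ge3$. Diagonalization over $\mathbb Q$ gives $G_i-I=\sum_lc_{il}^2\,z_{il}\otimes z_{il}$ with $c_{il}\in\RR$ and $z_{il}\in\ZZ^m$. The periodic map
$$
\Psi_i(y)=\Bigl(\frac{c_{il}}{2\pi}\cos(2\pi z_{il}\cdot y),\ \frac{c_{il}}{2\pi}\sin(2\pi z_{il}\cdot y)\Bigr)_l
$$
has constant modulus and satisfies $\nabla\Psi_i^T\nabla\Psi_i=G_i-I$. Let
$$
\N=\bigl\{(y,\theta,\theta_1\Psi_1(y),\dots,\theta_r\Psi_r(y)):\ y\in\RR^m,\ \theta\in S^{r-1}\bigr\}.
$$
If $u$ takes values in $\e\N$ and its first two blocks of components are $y$ and $\e\theta$, then
$$
|\nabla u|^2\ge\sum_i\theta_i^2\tr(\nabla y^TG_i\nabla y),
$$
with equality when $\theta$ is constant. The inequality gives $\fh\ge g^{qc}$. Choosing $y=Ax$ and $\theta=e_i$ gives $\fh\le g$. Since $\fh$ is quasiconvex, it equals $g^{qc}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm B}]
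{\em Necessity.} The conditions are preserved by locally uniform limits, so only \eqref{super} for $\fh$ needs proof. Under our assumptions Theorem A(i) applies to domains of every dimension $\nu$; call the density $f_\nu$. The $m\times rn$ matrices $(A|0|\cdots|0)$ and $B=(A_1|\cdots|A_r)$ differ by an orthogonal factor on the right. Using \eqref{inv}, and maps that depend only on the first $n$ variables, we get $f_{rn}(B)\le f_n(A)$.

Let $u_j$ be a recovery sequence for $\sum_iA_ix_i$ on $(Q_1)^r$. We apply the liminf inequality on the slices along which only $x_i$ varies. With Fatou's lemma this gives $\liminf_j\int|\nabla_{x_i}u_j|^p\ge f_n(A_i)$. Since $p/2\le1$, the reverse Minkowski inequality yields
$$
\Bigl(\int|\nabla u_j|^p\Bigr)^{2/p}=\Bigl\|\sum_i|\nabla_{x_i}u_j|^2\Bigr\|_{p/2}\ge\sum_i\Bigl(\int|\nabla_{x_i}u_j|^p\Bigr)^{2/p}.
$$
Letting $j\to\infty$ proves \eqref{super}.

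{\em Sufficiency.} Let $E$ be the convex hull of the compact set $\{(AA^T,f(A)^{2/p}):|A|=1\}$. Fix $A_0$ with $|A_0|=1$, and $\eta>0$. By \eqref{super} and homogeneity, $E$ misses the half-line $\{(A_0A_0^T,t):t\ge f(A_0)^{2/p}+\eta\}$. A hyperplane that strictly separates the two sets is not vertical, since $E$ contains $(A_0A_0^T,f(A_0)^{2/p})$. On symmetric matrices of trace one, every affine function is linear. Hence there is a symmetric matrix $G$ such that
$$
\tr A^TGA\ge f(A)^{2/p}\ \hbox{ for all }A,\qquad\tr A_0^TGA_0<f(A_0)^{2/p}+\eta .
$$
Testing with matrices of rank one shows that $G\ge I$. Increasing $G$ slightly, we make it rational. By compactness, finitely many such matrices give a function $g$ as in Proposition \ref{prop:real} with $f^{2/p}\le g^{2/p}\le f^{2/p}+\eta|\cdot|^2$. Since $f$ is quasiconvex, $f\le g^{qc}\le g$. We conclude by letting $\eta\to0$.
\end{proof}

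\section{The supercritical case: failure of homogenization}\label{sec:fail}

Let $\FF=\ZZ/3\ZZ$. We work in the field $\FF(\tau)$ of rational functions, and write $\ord$ for the order of vanishing at $\tau=0$. We set $X=-(1+\tau)$, so that
\begin{equation}\label{Xprop}
1+X+\tau=0,\qquad X(1)=1,\qquad\ord X=\ord(X-1)=0,\qquad X^{3^\nu}=-(1+\tau^{3^\nu}).
\end{equation}
All chains are finite cellular chains with coefficients in $\FF$.

\subsection{Construction of the target}

We define a square complex $\X$ that lies over the cubic lattice of $\RR^4$, with coordinates $(x,y,s,t)$. Its vertices are the points of $\ZZ^4$. Over each lattice edge in direction $x$ or $y$ there are three edges, labelled by the elements of $\FF$. Over each lattice edge in direction $s$ or $t$ there is one edge. The two-dimensional cells are as follows.
\begin{itemize}
\item Over each $(x,y)$-square there are nine {\em tiles}, one for each $(a,b)\in\FF^2$. The bottom edge has label $a$, the left edge $b$, the right edge $a-b$, and the top edge $b-a$.
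\item Over each $(x,t)$-square there is one cell, whose two $x$-edges have label $1$.
\item Over each $(s,y)$-square there is one cell, whose two $y$-edges have label $0$.
\item Over each $(s,t)$-square there is one cell.
\end{itemize}
Cells are oriented by their coordinates in the order written. To an edge $e$ with label $a$ and initial vertex $(x,y,s,t)$ we give the weight
$$
\beta(e)=aX^x\tau^y .
$$
The oriented sum of the weights around a tile vanishes:
\begin{equation}\label{cocycle}
X^x\tau^y\bigl(a+(a-b)X-(b-a)\tau-b\bigr)=X^x\tau^y(a-b)(1+X+\tau)=0 .
\end{equation}

Let $m=k+3$ and $\X_k=\X\times\RR^{k-1}$, where $\RR^{k-1}$ has coordinate $w$ and is divided into unit cubes. This is a connected cubical complex of dimension $k+1$, which we endow with its length distance. The group $\ZZ^m$ acts freely on it with finitely many orbits of cells. The natural projection $h\colon\X_k\to\RR^m$ is equivariant, that is, it commutes with this action.

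\begin{lemma}[the hypersurface]\label{lem:manifold}
There is a $(k-1)$-connected complex $\Y$, obtained from $\X_k$ by attaching finitely many free $\ZZ^m$-orbits of cells of dimension at most $k$. Moreover, there are a smooth $(k-1)$-connected periodic hypersurface $\N_k\subset\RR^m\times\RR^k$ and equivariant maps
$$
\iota\colon\X_k\to\N_k\ \hbox{ Lipschitz},\qquad\rho\colon\N_k\to\Y\ \hbox{ continuous}.
$$
\end{lemma}

\begin{proof}
For $k=1$ take $\Y=\X$. Let $k\ge2$. Since $\ZZ^m$ is finitely presented, the kernel of $\pi_1(\X_k/\ZZ^m)\to\ZZ^m$ is the normal closure of finitely many elements. Hence finitely many orbits of $2$-cells make the complex simply connected. Suppose that it has been made $(j-1)$-connected, with $2\le j\le k-1$. Then $\pi_j=H_j$ is a finitely generated module over the Noetherian ring $\ZZ[\ZZ^m]$, and finitely many orbits of $(j+1)$-cells kill it. This constructs $\Y$. We extend $h$ to $\Y$ continuously and equivariantly.

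The quotient $\Y/\ZZ^m$ is homotopy equivalent to a finite simplicial complex $Y$ of dimension $k+1$ \cite[Theorem 2C.5]{Hat}. Since $m+k=2(k+1)+1$, the map $Y\to(\RR^m/\ZZ^m)\times\RR^k$ induced by $h$ is homotopic to a piecewise-linear embedding. Identify $Y$ with its image, and let $V$ be a smooth regular neighbourhood of it. Then $V$ deformation retracts onto $Y$, and $V\setminus Y$ onto $\partial V$.

As $Y$ has codimension $k+2$, general position shows that the pair $(V,\partial V)$ is $(k+1)$-connected. Hence $\partial V\subset V$ induces isomorphisms on $\pi_j$ for $j\le k$. Moreover, the map $\X_k/\ZZ^m\to V$ is homotopic to a map into $\partial V$, which we may take to be Lipschitz. Let $\N_k$ be the preimage of $\partial V$ in $\RR^m\times\RR^k$. We take for $\iota$ and $\rho$ lifts of $\X_k/\ZZ^m\to\partial V$ and of $\partial V\to V\to\Y/\ZZ^m$. They are equivariant, because both maps respect the homomorphisms of the fundamental groups onto $\ZZ^m$. Finally, $\N_k$ is connected and $\rho$ induces isomorphisms on $\pi_j$ for $j\le k$, so $\N_k$ is $(k-1)$-connected.
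\end{proof}

By equivariance and compactness,
\begin{equation}\label{close}
|\iota(z)-h(z)|\le C\ \hbox{ on }\X_k,\qquad|h(\rho(z))-z|\le C\ \hbox{ on }\N_k .
\end{equation}

We now define the map $u$. On the box $D=[-2,4]\times[-2,1]\times[-1,1]^{k-1}$ let $U(\xi,\eta,w)=(x,y,s,t,w)$, where
$$
x=\min\{\xi^+,2\},\qquad s=\xi-x,\qquad y=\eta^+,\qquad t=\eta-y .
$$
For fixed $w$, the image consists of the rectangle $[0,2]\times[0,1]$ of the $(x,y)$-plane, flaps on its left, right and bottom sides, and two corner squares parallel to the $(s,t)$-plane. Let $\kappa\colon\RR^n\to D$ be the projection onto the first $k+1$ coordinates, followed by the nearest-point projection onto $D$. We set
$$
u=U\circ\kappa .
$$
After a translation and a dilation of the domain, which multiply $F_\e$ by a constant, we may assume that $[-6,6]^n\subset\Omega$.

\subsection{Recovery sequences along powers of three}

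\begin{proposition}\label{prop:good}
If $\dist(\log_3\e_j,\ZZ)\to0$, there are equi-Lipschitz maps $u_j\colon\Omega\to\e_j\N_k$ that converge uniformly to $u$.
\end{proposition}

\begin{proof}
Let $M$ be a power of $3$. In the rectangle $[0,2M]\times[0,M]$, give the label $1$ to the bottom edges and $0$ to the left edges. A tile is determined by its bottom and left labels, so these data extend uniquely to a tiling. Let $b_0,\dots,b_{M-1}$ be the resulting labels on the right side. The weights on the top side are multiples of $\tau^M$. Summing \eqref{cocycle} over the tiles gives
$$
\frac{X^{2M}-1}{X-1}+X^{2M}\sum_{y=0}^{M-1}b_y\tau^y\equiv0\pmod{\tau^M}.
$$
By \eqref{Xprop} we have $X^{2M}\equiv1$, so all $b_y$ vanish. We can therefore attach $(s,y)$-cells along both vertical sides, $(x,t)$-cells along the bottom, and $(s,t)$-cells at the two corners. Taking the product with the identity in $w$, we obtain a $1$-Lipschitz map $\Phi_M\colon MD\to\X_k$ with $h(\Phi_M(Mz))=MU(z)$.

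Choose powers $M_j$ of $3$ with $\e_jM_j\to1$, and set $u_j=\e_j\,\iota\circ\Phi_{M_j}\circ(M_j\kappa)$. These maps are equi-Lipschitz, and $|u_j-\e_jM_ju|\le C\e_j$ by \eqref{close}.
\end{proof}

\subsection{The obstruction at all other scales}

We need two algebraic lemmas. The first, an application of Macaulay's standard bases, allows us to discard bubbles.

\begin{lemma}[local filling]\label{lem:fill}
There is a constant $C$ with the following property. Let $z$ be the boundary of a $(k+1)$-chain of $\Y$, with $h(\supp z)\subset B_r(q)$ and $r\ge1$. Then $z=\partial c$ for a chain $c$ with $h(\supp c)\subset B_{Cr}(q)$.
\end{lemma}

\begin{proof}
After a translation we may assume that $|q|\le\sqrt m$. The $k$-chains form a free module of finite rank $l$ over $\FF[\ZZ^m]$. This ring is a quotient of the polynomial ring $\mathcal P$ in $2m$ variables, which correspond to the translations by $\pm e_i$. Let $\mathcal B\subset\mathcal P^l$ be the preimage of the module of boundaries.

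By Hilbert's basis theorem, the module generated by the top-degree homogeneous parts of the elements of $\mathcal B$ is generated by those of finitely many $v_i\in\mathcal B$. By induction on the degree, every $v\in\mathcal B$ can then be written as $\sum_ip_iv_i$ with $\deg p_i\le\deg v$. Fix chains $c_i$ whose boundaries are the images of the $v_i$. The chain $z$ is the image of some $v\in\mathcal B$ of degree at most $Cr$, and $c=\sum_ip_ic_i$ is the required filling.
\end{proof}

\begin{lemma}[detecting powers of three]\label{lem:arith}
Let $M$ and $N$ be positive integers with $6N<M$. Let $\alpha_\pm\in\FF[\tau]$ have degree at most $N$, and suppose that
$$
\alpha_-(1)=\alpha_+(1)=1,\qquad\alpha_-\equiv X^{2M}\alpha_+\pmod{\tau^M}.
$$
Then $|M-3^\nu|\le N/2$ for some integer $\nu$.
\end{lemma}

\begin{proof}
Let $q$ be the power of $3$ with $M/3<q\le M$, and write $2M=aq+b$ with $a,b\in\ZZ$ and $|b|\le q/2$. By \eqref{Xprop},
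$$
\alpha_-\equiv(-1)^aX^b\alpha_+\pmod{\tau^q}.
$$
If $b<0$, multiply by $X^{-b}$. In either case both sides are polynomials of degree at most $N+q/2<q$, so the congruence is an equality. Comparing degrees gives $|b|\le N$, and evaluating at $\tau=1$ shows that $a$ is even.

Let $M'=aq/2=M-b/2$. Then $\alpha_--X^{2M}\alpha_+=\alpha_-\bigl(1-(1+\tau)^{2M'}\bigr)$, and $\ord\alpha_-\le N$. Hence
$$
\ord\bigl((1+\tau)^{2M'}-1\bigr)\ge M-N .
$$
The left-hand side equals the largest power $3^\nu$ that divides $M'$. Since $0<M'\le M+N/2<2(M-N)$, we conclude that $M'=3^\nu$.
\end{proof}

\begin{proposition}\label{prop:bad}
Let $\min\{n,p\}\ge k+1$ and $\e_j\to0$. If $u_j\to u$ in $L^p$ and $\sup_jF_{\e_j}(u_j)<\infty$, then $\dist(\log_3\e_j,\ZZ)\to0$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. It suffices to show that every subsequence has a further subsequence along which $\dist(\log_3\e_j,\ZZ)\le C\delta$, with $C$ depending only on the target.

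{\em Step 1: a good grid.} By Fubini's theorem and Fatou's lemma, we may restrict to a slice parallel to $\RR^{k+1}\times\{0\}$ on which a subsequence is bounded in $W^{1,k+1}((-6,6)^{k+1})$ and converges to $u$ in $L^{k+1}$.

As in \cite{SU}, we can make these maps Lipschitz. Indeed, by Poincar\'e's inequality, the mollification of $u_j$ at scale $\sigma$ takes at a point $z$ a value within $C\|\nabla u_j\|_{L^{k+1}(B_\sigma(z))}$ of $\e_j\N_k$. For fixed $j$, this bound tends to $0$ uniformly in $z$ as $\sigma\to0$. We choose $\sigma=\sigma_j$ small and retract onto $\e_j\N_k$. The bound and the convergence are preserved on $[-5,5]^{k+1}$.

A second use of Fubini's theorem and Fatou's lemma gives a cubical grid of mesh $\delta$ and a subsequence that is bounded in $W^{1,k+1}$, and converges to $u$, on the $k$-skeleton of the grid. By Morrey's inequality on the $k$-dimensional faces, this convergence is uniform. Let $D'$ be a box made of cubes of the grid, with $D\subset D'\subset[-5,5]^{k+1}$.

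{\em Step 2: a chain close to the image of $u$.} Fix $j$ large, let $M=\lfloor1/\e_j\rfloor$, and let $g=\rho(u_j/\e_j)\colon D'\to\Y$. Subdivide the grid so finely that $h\circ g$ oscillates by at most $1$ on each small cube, and replace $g$ by a cellular approximation. The approximation can be chosen to keep the image of each small cube in the smallest subcomplex that contained it. It therefore changes $h\circ g$ by at most a constant depending only on $\Y$. By \eqref{close}, for $j$ large,
\begin{equation}\label{skel}
|h\circ g-Mu|\le\delta M\qquad\hbox{on the $k$-skeleton of the grid of mesh $\delta$.}
\end{equation}
For each cube $Q\subset D'$ of that grid, the chain $g_\#\partial Q$ is a boundary. By Lemma \ref{lem:fill} it equals $\partial c_Q$, where $h(\supp c_Q)$ lies within $C\delta M$ of $Mu(Q)$. The chain $c=\sum_Qc_Q$ satisfies $\partial c=g_\#\partial D'$. Since $\kappa(\partial D')\subset\partial D$, there is a positive integer $r\le C\delta M$ such that
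\begin{equation}\label{loc}
h(\supp c)\subset MU(D)+B_r,\qquad h(\supp\partial c)\subset MU(\partial D)+B_r .
\end{equation}
We take $\delta$ so small that $r<M/100$.

{\em Step 3: the two corners.} Let $c'$ be the $2$-chain of $\X$ whose coefficient on a cell $\sigma$ is the coefficient of $c$ on $\sigma\times[0,1]^{k-1}$. All $(k+1)$-cells of $\Y$ belong to $\X_k$. Hence the coefficient of $\partial c'$ on an edge $e$ is the coefficient of $\partial c$ on $e\times[0,1]^{k-1}$.

Let $I_-=[-M-1,-M]$ and $I_+=[M,M+1]$, and let $c_\pm(x,y)$ be the coefficient of $c'$ on the $(s,t)$-cell $\{(x,y)\}\times I_\pm\times I_-$. On $MU(D)$ we have $y=0$ where $t<0$, $x=0$ where $s<0$, and $x=2M$ where $s>0$. Thus \eqref{loc} gives
\begin{equation}\label{supp}
c_-(x,y)=0\ \hbox{ unless }|x|,|y|\le r,\qquad c_+(x,y)=0\ \hbox{ unless }|x-2M|,|y|\le r .
\end{equation}
We claim that
\begin{equation}\label{deg}
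\sum_{x,y}c_-(x,y)=\sum_{x,y}c_+(x,y)=1 .
\end{equation}
Denote by a hat the last $k+1$ components $(s,t,w)$ of a map into $\RR^m$, and let $z_\pm$ be the centre of $I_\pm\times I_-\times[0,1]^{k-1}$. The only $(k+1)$-cells whose image under $\hat h$ contains $z_\pm$ are those counted in \eqref{deg}. The sum is therefore the winding number, modulo $3$, of $\hat h\circ g|_{\partial D'}$ around $z_\pm$. On $\partial D'$ the map $M\hat u$ stays at distance at least $M-1$ from $z_\pm$. By \eqref{skel} the winding number equals the degree of $M\hat u$ at $z_\pm$. This degree is $1$, since $z_\pm$ has a single preimage, near which $\hat u$ is a translation.

{\em Step 4: the congruence.} Let $\chi=\mathbf 1_{[-M,M]}$, $\psi=\mathbf 1_{[-M,\infty)}$ and $E(x,y)=X^x\tau^y/(X-1)$. We define a $1$-cochain $\theta$ on $\X$ with values in $\FF(\tau)$. For an edge $e$ with initial vertex $(x,y,s,t)$, set
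$$
\theta(e)=\begin{cases}\chi(s)\psi(t)\beta(e)&\hbox{if $e$ is an $x$-edge or a $y$-edge}\\ \chi(s)\bigl(\psi(t+1)-\psi(t)\bigr)E(x,y)&\hbox{if $e$ is a $t$-edge}\\0&\hbox{if $e$ is an $s$-edge.}\end{cases}
$$
On the boundary of a tile, $\theta$ vanishes by \eqref{cocycle}. On the boundary of an $(s,y)$-cell it vanishes because the labels are $0$. On the boundary of an $(x,t)$-cell it vanishes because the labels are $1$ and $E(x+1,y)-E(x,y)=X^x\tau^y$. On the boundary of an $(s,t)$-cell its value is
$$
\bigl(\chi(s+1)-\chi(s)\bigr)\bigl(\psi(t+1)-\psi(t)\bigr)E(x,y).
$$
Consequently
\begin{equation}\label{stokes}
(X-1)\,\theta(\partial c')=\sum_{x,y}\bigl(c_-(x,y)-c_+(x,y)\bigr)X^x\tau^y .
\end{equation}
Let $e$ be an edge of $\partial c'$ with $\theta(e)\ne0$. Then $|s|\le M$ and $t\ge-M-1$ on $e$. So $h(e\times[0,1]^{k-1})$ is at distance at least $M-1$ from the image under $MU$ of every face of $D$ other than $\{\eta=1\}$. By \eqref{loc} it lies within $r$ of the image of that face, on which $y=M$. Hence $\ord\theta(e)\ge M-r$, and both sides of \eqref{stokes} have order at least $M-r$.

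Now set
$$
\alpha_-=\sum_{x,y}c_-(x,y)X^{x+r}\tau^{y+r},\qquad\alpha_+=\sum_{x,y}c_+(x,y)X^{x-2M+r}\tau^{y+r}.
$$
By \eqref{supp} these are polynomials of degree at most $4r$. By \eqref{deg} and \eqref{Xprop} they equal $1$ at $\tau=1$. We have just shown that $\alpha_-\equiv X^{2M}\alpha_+\pmod{\tau^M}$. Lemma \ref{lem:arith} gives $|M-3^\nu|\le2r\le C\delta M$, and therefore $\dist(\log_3\e_j,\ZZ)\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm A(ii)}]
Propositions \ref{prop:good} and \ref{prop:bad} give \eqref{crit}. Since $F_\e(\lambda v)=\lambda^pF_{\e/\lambda}(v)$ for $\lambda>0$, the $\Gamma$-limsup is finite at $\lambda u$ if and only if $\dist(\log_3(\e_j/\lambda),\ZZ)\to0$. For each $\lambda\in[1,3)$, the compactness of $\Gamma$-convergence gives a limit along a subsequence of $\lambda3^{-j}$. These limits have pairwise different domains.

Let $F$ be the $\Gamma$-limit along any sequence $\e_j\to0$. Then $F(\lambda u)=+\infty$ for $\lambda=1$ or for $\lambda=2$. On each of finitely many pieces of $\Omega$, the map $\lambda u$ coincides with an affine map $\ell_i$. The image of $\ell_i$ lies in a translate of one of the coordinate subspaces $(x,y,w)$, $(x,t,w)$, $(s,y,w)$, $(s,t,w)$. Every integer translate of these subspaces lifts isometrically to $\X_k$; for the first, use the tile with all labels $0$. Composing such lifts with $\iota$ and rescaling, we see that $F(\ell_i)<\infty$. If $F$ were an integral functional with a non-negative integrand, we would have $F(\lambda u)\le\sum_iF(\ell_i)<\infty$, a contradiction.
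\end{proof}

\section{The case of hyperbolic targets}\label{sec:hyp}

In this section we prove Theorem C. We use two standard properties of the stable norm \cite{Bur}. First, $d_\N(q,q+z)\ge\|z\|\ge|z|$ for $z\in\ZZ^m$. Second, if $q_\e,q_\e'\in\e\N$ converge to $a,a'\in\RR^m$, then their length distance in $\e\N$ converges to $\|a-a'\|$.

\subsection{The lower bound}

\begin{proposition}
If $\e_j\to0$ and $u_j\to u$ in $L^p$, then $\liminf_jF_{\e_j}(u_j)\ge F_0(u)$.
\end{proposition}

\begin{proof}
We may assume that the energies converge to a finite limit and that $|\nabla u_j|\rightharpoonup g$ in $L^p$. Let $\ell$ be a linear form on $\RR^m$ with $|\ell|\le\|\cdot\|$, fix $q_0\in\N$, and set
$$
b(q)=\inf_{z\in\ZZ^m}\bigl(\ell(z)+d_\N(q,q_0+z)\bigr).
$$
This function is finite and $1$-Lipschitz for $d_\N$, and $b(q+z)=b(q)+\ell(z)$. Hence the functions $\e_jb(u_j/\e_j)$ converge to $\ell(u)$, and their gradients are bounded by $|\nabla u_j|$. It follows that $|\nabla\ell(u)|\le g$ almost everywhere. Taking a countable dense set of forms $\ell$, we get $\|\nabla u\|\le g$, and so $\int_\Omega\|\nabla u\|^p\dd x\le\lim_jF_{\e_j}(u_j)$.

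It remains to show that the $2\times2$ minors of $\nabla u$ vanish when $m,n\ge2$. As in Step 1 of the proof of Proposition \ref{prop:bad}, we reduce to the case where $n=2$ and the $u_j$ are Lipschitz and converge weakly in $W^{1,2}$ on a disc $B_R(x_0)$. Hyperbolicity gives a linear isoperimetric inequality \cite[Chapter III.H]{BH}: a contractible loop of length $L$ in $\N$ bounds a disc of area at most $C(L+1)$. Let $J(u_j)$ be a minor of $\nabla u_j$. The loop $u_j|_{\partial B_t(x_0)}$ is contractible in $\e_j\N$, and by Stokes' theorem the integral of the minor depends only on this loop. After rescaling we get
$$
\Bigl|\int_{B_t(x_0)}J(u_j)\dd x\Bigr|\le C\e_j\Bigl(\int_{\partial B_t(x_0)}|\nabla u_j|\dd\mathcal H^1+\e_j\Bigr).
$$
We integrate over $t\in(0,R)$ and use the weak continuity of minors. This gives $\int(R-|x-x_0|)^+J(u)\dd x=0$. Since the disc is arbitrary, $J(u)=0$ almost everywhere.
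\end{proof}

\subsection{Recovery sequences}

The {\em signature} of a rectifiable path in $\RR^m$ is the collection of all its iterated integrals. Concatenation of paths makes the set $\T$ of signatures a group. Let $d_\T(a,b)$ be the infimum of the $\|\cdot\|$-lengths of the paths with signature $a^{-1}b$. For the Euclidean norm this space is an $\RR$-tree. This is a consequence of the theorem of Hambly and Lyons \cite{HaLy}, and is proved in \cite[Section 4]{LZ}. Any other norm gives an equivalent length distance, so $(\T,d_\T)$ is an $\RR$-tree as well.

\begin{lemma}[factorization through a tree]\label{lem:tree}
Let $u\in W^{1,2}(\Omega,\RR^m)$ satisfy $\rank\nabla u\le1$ almost everywhere, and let $H=\mathcal M(|\nabla u|\mathbf 1_\Omega)$. There are a set $E\subset\Omega$ of full measure, a map $\sigma\colon E\to\T$ and a $1$-Lipschitz map $\psi\colon\T\to(\RR^m,\|\cdot\|)$ such that $u=\psi\circ\sigma$ and
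\begin{align}
d_\T(\sigma(x),\sigma(y))&\le\int_0^1\|\nabla u(x+t(y-x))(y-x)\|\dd t&&\hbox{for a.e. }(x,y),\label{tree1}\\
d_\T(\sigma(x),\sigma(y))&\le C|x-y|\,(H(x)+H(y))&&\hbox{for all }x,y\in E.\label{tree2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $\varphi\in W^{1,2}(\Omega)$ such that $\nabla\varphi$ lies almost everywhere in the span of the rows of $\nabla u$. For $\varphi\in\mathcal A$, let $\varphi^N$ be its truncation at $\pm N$. The form $\varphi^N\dd u_i$ belongs to $L^2$. Its distributional differential is ${\rm d}\varphi^N\wedge{\rm d}u_i$, which vanishes by the rank condition. As $\Omega$ is convex, the form has a primitive in $W^{1,2}(\Omega)$, and this primitive again belongs to $\mathcal A$. Starting from the constant $1$ and iterating, for all $N\in\mathbb N$ and all $i$, we obtain a countable family $\mathcal A_0\subset\mathcal A$.

Fix representatives. For almost every triple $(x_0,x,y)\in\Omega^3$, the map $u$ and all functions in $\mathcal A_0$ are absolutely continuous, and obey the chain rule, along the closed triangular path $\gamma\colon[0,1]\to\Omega$ with these vertices. Let $V$ be the linear span of the functions $\varphi\circ\gamma$, $\varphi\in\mathcal A_0$. It contains the constants. Each $\varphi\circ\gamma$ is bounded, so a high enough truncation does not change it. Hence $V$ is stable under the operations
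$$
\phi\longmapsto\Bigl(t\mapsto\int_0^t\phi\dd(u_i\circ\gamma)\Bigr).
$$
All iterated integrals of $u\circ\gamma$, as functions of the upper limit, therefore belong to $V$. Every function in $V$ takes the same value at $0$ and at $1$. Thus $u\circ\gamma$ has trivial signature.

By Fubini's theorem we can fix $x_0$ and a set $E$ of full measure such that this holds for every $x\in E$ and almost every $y$. Let $\sigma(x)$ be the signature of $u$ along $[x_0,x]$, and let $\psi(a)$ be $u(x_0)$ plus the increment of a path with signature $a$. For such $x$ and $y$, the element $\sigma(x)^{-1}\sigma(y)$ is the signature of $u$ along $[x,y]$. This gives \eqref{tree1}. For $x,y\in E$, apply it to the pairs $(x,z)$ and $(y,z)$, and average over $z\in\Omega\cap B_{|x-y|}(x)$. The usual estimate of the resulting Riesz potentials by the maximal function gives \eqref{tree2}.
\end{proof}

\begin{proof}[End of the proof of Theorem {\rm C}]
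Let $F_0(u)<\infty$, and apply Lemma \ref{lem:tree}. By \eqref{tree2}, the map $\sigma$ is Lipschitz on $E_i=E\cap\{H\le i\}$, so $\sigma(E_i)$ has a finite $1/i$-net. Let $T_i$ be the finite subtree spanned by this net, and let $r_i\colon\T\to T_i$ be the nearest-point retraction, which is $1$-Lipschitz.

Subdivide $T_i$ into edges of length at most $1/i$. Send each vertex $a$ to a point of $\e\N$ within $C\e$ of $\psi(a)$, and send each edge, at constant speed, to a shortest path in $\e\N$. This defines $\psi_{i,\e}\colon T_i\to\e\N$. As $\e\to0$, the length of the image of an edge $[a,b]$ tends to $\|\psi(a)-\psi(b)\|\le d_\T(a,b)$. Hence, for $\e$ small depending on $i$, the map $\psi_{i,\e}$ is $(1+1/i)$-Lipschitz and $|\psi_{i,\e}-\psi|\le C/i$ on $T_i$.

Let $v=\psi_{i,\e}\circ r_i\circ\sigma$. Since $H\in L^p$, inequality \eqref{tree2} implies that $v\in W^{1,p}(\Omega,\e\N)$ \cite{Haj}. Taking difference quotients in \eqref{tree1}, we find that almost everywhere
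$$
|\nabla v\,e|\le(1+1/i)\|\nabla u\,e\|\qquad\hbox{for all }e\in\RR^n .
$$
At a point where $\nabla u=a\otimes\nu$ with $|\nu|=1$, the matrix $\nabla v$ thus vanishes on $\nu^\perp$, and $|\nabla v|\le(1+1/i)\|\nabla u\|$. Therefore $F_\e(v)\le(1+1/i)^pF_0(u)$. Moreover, $|v-u|\le C/i$ on $E_i$.

Let $i=i(\e)\to\infty$ slowly. The resulting maps converge to $u$ in measure, and their gradients are bounded in $L^p$. By the theorems of Poincar\'e and Rellich they converge in $L^p$, and so they form a recovery sequence.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\noindent{\em The dimension of the target.} On convex domains, all periodic networks and all smooth periodic surfaces can be homogenized, for every $n$ and $p$. Theorem A(i) covers $p<2$. Theorem C covers $p\ge2$, unless the quotient is a torus and $m=2$. In that case $\N$ is contractible, and Theorem A(i) applies for every $p$. On the other hand, Theorem A(ii) gives a counterexample among manifolds of dimension four. Its proof uses the target only through the maps $\iota$ and $\rho$, so it also applies to the lift of the embedded complex $Y$ in Lemma \ref{lem:manifold}. Homogenization therefore already fails for a two-dimensional periodic polyhedron.

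\smallskip\noindent{\em Self-similar targets.} The square network cannot exhibit a dependence on the scale, and neither can any cubical skeleton. Indeed, $J\Z_k\subset\Z_k$ for every positive integer $J$. If $v$ takes values in $\e_0\Z_k$ and $J=\lfloor\e_0/\e\rfloor$, then $(J\e/\e_0)v$ takes values in $\e\Z_k$. The $\Gamma$-limsup is thus at most $F_{\e_0}$ for every $\e_0$. Being lower semicontinuous, it is at most the $\Gamma$-liminf.

\smallskip\noindent{\em Finite energies.} The failure does not require a hard constraint. Let $p>n\ge k+1$ and $\gamma>np/(p-n)$, and consider
$$
\int_\Omega\Bigl(|\nabla v|^p+\e^{-\gamma}\dist^2\bigl(\tfrac v\e,\N_k\bigr)\Bigr)\dd x .
$$
Suppose that these energies are bounded and that $\dist(v/\e,\N_k)>\delta$ at some point. By Morrey's inequality the distance exceeds $\delta/2$ on a set of measure at least $c\,\e^{np/(p-n)}$, which is impossible for small $\e$. So $v$ can be retracted onto $\e\N_k$ with bounded energy, and \eqref{crit} holds for these functionals too.

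\smallskip\noindent{\em Open cases.} We do not know whether every periodic three-dimensional manifold can be homogenized. We have also not characterized the homogenized densities for $p>2$, where the proof of \eqref{super} does not apply.

\end{document}
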